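\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Zp}{\mathbf{Z}_{(p)}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Card}{Card}

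\title{Finite monodromy groups of abelian varieties by Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite monodromy group of an abelian variety at a place measures its failure to be semi-stable there. A theorem of S.~Philip describes the groups that occur over number fields, in a given dimension and residue characteristic, in terms of automorphisms of semi-abelian varieties over finite fields. We give a short proof which uses neither $p$-adic Hodge theory nor degeneration data. The group is first realized over $\overline{\F}_p((t))$. One application of Hensel's lemma then carries the realization to a number field, and an Eisenstein polynomial guarantees that the group does not shrink. We also recover the optimal bound for the semi-stability degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

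\subsubsection{} Let $A$ be an abelian variety over a number field $F$ and $v$ a finite place of $F$. By Grothendieck \cite[IX, 4.1]{SGA7}, the maximal unramified extension $F_v^{\mathrm{nr}}$ of $F_v$ has a smallest extension over which $A$ is semi-stable. Its Galois group $\Phi_{A,v}$ is the finite monodromy group of $A$ at $v$. Silverberg and Zarhin studied these groups in \cite{SZ98}, and determined in \cite{SZ05} which of them occur for surfaces in equal characteristic. The purpose of this text is to give a simple proof of the following characterization, due to Philip.

\begin{theo}[{\cite[Th\'eor\`eme 1.1]{Ph24}}]\label{theo:main}
Let $G$ be a finite group, $p$ a prime and $g\geq 1$ an integer. The following are equivalent.
\begin{itemize}
\item[$(i)$] We have $G\simeq\Phi_{A,v}$ for some abelian variety $A$ of dimension $g$ over a number field and some place $v$ of residue characteristic $p$.
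\item[$(ii)$] The group $G$ is a Galois group over the maximal unramified extension of some $p$-adic field, and it embeds in $\Aut(A_0,\lambda_0)$ for some polarized semi-abelian variety $(A_0,\lambda_0)$ of dimension $g$ over a finite field of characteristic $p$.
\end{itemize}
\end{theo}

The implication $(i)\Rightarrow(ii)$ goes back to \cite{ST68} and \cite{SGA7}. The only proof of the converse that we know of is the one in \cite{Ph24}. It is used in \cite{Ph25} to answer a question of Silverberg and Zarhin; see \cite{Ph26} for a survey.

\smallskip

Our construction preserves principal polarizations, so it also leads quickly to the main application of \cite{Ph24}. Let $d(A)$ be the least degree of an extension of $F$ over which $A$ is semi-stable at every place, and let
\[
M(n)=\prod_p p^{r(n,p)},\qquad r(n,p)=\sum_{i\geq 0}\Big\lfloor\frac{n}{p^i(p-1)}\Big\rfloor
\]
be the Minkowski bound.

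\begin{theo}[{\cite[Th\'eor\`eme 1.2]{Ph24}}]\label{theo:degree}
The maximum of $d(A)$, as $A$ runs over the abelian varieties of dimension $g\geq1$ over number fields, is $M(2g)$.
\end{theo}

\subsubsection{} We fix the terminology and dispose of the easy implication. Throughout, $k=\overline{\F}_p$. A \emph{strictly local field} is a field $K$ of characteristic $0$, henselian for a discrete valuation with residue field $k$. We write $\OO_K$ for its valuation ring, $e_K$ for the normalized valuation of $p$, and $\Gamma_K$ for its absolute Galois group. One example is $F_v^{\mathrm{nr}}$. Another is the subfield of $\overline{\Q}$ fixed by an inertia group of $F$ at $v$. These two fields have the same absolute Galois group.

Let $A$ be an abelian variety over a strictly local field $K$ and $\ell\neq p$ a prime. We use the Galois criterion for semi-stability in the following form (\cite[IX, 3.5 and 4.1]{SGA7}, \cite[Theorem 4.2]{SZ98}): the elements of $\Gamma_K$ which act unipotently on $V_\ell A$ form an open normal subgroup, whose fixed field $K_A$ is the smallest extension of $K$ over which $A$ is semi-stable. We put $\Phi_A=\Gal(K_A/K)$. Thus $\Phi_{A,v}$ can be computed over either of the two fields above. The \emph{semi-stable reduction} of $A$ is the identity component of the special fibre of its N\'eron model over $K_A$.

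\begin{defin}
A finite group $G$ is a \emph{ramification group} if it has a normal $p$-subgroup $P$ such that $G/P$ is cyclic of order prime to $p$.
\end{defin}

Every finite Galois group over a strictly local field is a ramification group \cite[IV, \S2]{Se62}.

\begin{defin}[{\cite[D\'efinitions 1.4 and 1.5]{Ph24}}]
Let $A_0$ be an extension of an abelian variety $B_0$ by a torus $T_0$. A \emph{polarization} of $A_0$ is a homomorphism $\lambda_0$ from $A_0$ to an extension of $B_0^\vee$ by a torus $T_0^t$ which induces an isogeny $\lambda_{T_0}\colon T_0\to T_0^t$ and a polarization $\lambda_{B_0}$ of $B_0$. An automorphism of $A_0$, inducing $\alpha$ on $T_0$ and $\beta$ on $B_0$, belongs to $\Aut(A_0,\lambda_0)$ if $\beta^\vee\lambda_{B_0}\beta=\lambda_{B_0}$ and $\lambda_{T_0}\alpha=\alpha'\lambda_{T_0}$ for some $\alpha'\in\Aut T_0^t$.
\end{defin}

Since $\Hom(B_0,T_0)=0$, the natural map
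\begin{equation}\label{eq:inj}
\Aut A_0\longrightarrow\Aut T_0\times\Aut B_0
\end{equation}
is injective.

\begin{prop}\label{prop:direct}
In Theorem~\ref{theo:main}, $(i)$ implies $(ii)$.
\end{prop}

\begin{proof}
Put $K=F_v^{\mathrm{nr}}$ and $L=K_A$, so that $G=\Gal(L/K)$. By the N\'eron property, $G$ acts on the semi-stable reduction $A_0$ of $A$ by automorphisms over $k$, compatibly with the identification of $V_\ell A_0$ with $U=(V_\ell A)^{\Gamma_L}$ \cite[IX, 4.2]{SGA7}. The Weil pairing of a polarization of $A$ is $\Gamma_K$-invariant, and $U^\perp\subset U$ by semi-stability \cite[IX, 3.5]{SGA7}. An element of $\Gamma_K$ which is trivial on $U$ is therefore trivial on $V_\ell A/U\simeq(U^\perp)^\vee$. It is then unipotent, so it lies in $\Gamma_L$. Hence $G$ acts faithfully on $A_0$, and by \eqref{eq:inj} on $T_0\times B_0$.

If $\mu$ is any polarization of $B_0$, then $\lambda=\sum_{\sigma\in G}\sigma^\vee\mu\sigma$ is a $G$-invariant one. So $G$ embeds in $\Aut(T_0\times B_0,\mathrm{id}\times\lambda)$. All these data are defined over a finite subfield of $k$.
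\end{proof}

\subsubsection{} In \cite{Ph24} the converse is proved by constructing admissible Lagrangian filtrations, compatible with Galois descent, on the isocrystal of $A_0$. This requires a case analysis on slopes and on representations of $G$. The filtration is turned into an abelian variety by means of Breuil--Kisin modules, a Serre--Tate theorem for semi-abelian varieties and Faltings--Chai degeneration. An approximation argument then leads to a number field.

None of these steps is used here. Suppose, to explain the idea, that $A_0$ is abelian. The group $G$ is a Galois group over $k((t))$, and twisting $A_0$ by such an extension realizes $G$ in equal characteristic. If $K$ is strictly local, then $\OO_K/p\simeq k[t]/(t^{e_K})$. The twist is thus an approximate solution of the problem over $K$, with an error which tends to zero as $e_K$ grows. Hensel's lemma turns it into an exact solution. Along with the twist we transport the minimal polynomial of a uniformizer of the extension. This polynomial remains Eisenstein, which forces the Galois group to remain $G$. Since $K$ need only be henselian, it can be taken inside $\overline{\Q}$ from the start.

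Section~\ref{sec:lift} carries this out for an arbitrary smooth scheme with an action of $G$. Section~\ref{sec:real} applies the result to a moduli space of abelian varieties. An isogeny makes this space smooth, and the torus is accounted for by a twisted power of an elliptic curve. Section~\ref{sec:degree} proves Theorem~\ref{theo:degree}.

\subsubsection{} The ingredients are classical. Twisting in equal characteristic is the method of \cite{SZ05}. The view of $k((t))$ as a limit of highly ramified $p$-adic fields is due to Krasner and Deligne \cite{De84}. Lemma~\ref{lem:hensel} is Newton's lemma as used by Greenberg \cite{Gr66}; for related uses, see the transfer between characteristics in \cite[Lemma 6.1]{Den16} and the approximation of equivariant points in \cite[\S8]{LL}. Making an action free by adding the regular representation is Noether's device in inverse Galois theory, see \cite{Sa82}. The control of finite monodromy through the $\ell$-torsion of a universal family appears in \cite{Ph22}. What we add is their combination in Theorem~\ref{theo:lift}, and the observation that it suffices for Theorem~\ref{theo:main}.

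\section{Ramification groups and lifting of fixed points}\label{sec:lift}

The goal of this section is the following statement. Groups act on rings on the left, hence on schemes on the right, and $\Zp$ is the localization of $\Z$ at $p$.

\begin{theo}\label{theo:lift}
Let $G$ be a ramification group acting on a smooth separated $\Zp$-scheme $\mM$, and let $y_0\in\mM(k)$ be fixed by $G$. For every strictly local field $K$ with $e_K$ large enough, there are a Galois extension $L/K$, an isomorphism $\Gal(L/K)\simeq G$ and a $G$-equivariant morphism
\[
y\colon\Spec\OO_L\longrightarrow\mM
\]
which reduces to $y_0$.
\end{theo}

The action on $\mM$ is not assumed to be faithful.

\subsection{Equal characteristic}

The first lemma is well known, see \cite{Ma68}. We include a proof for completeness.

\begin{lem}\label{lem:charp}
Every ramification group $G$ is a Galois group over $k((t))$.
\end{lem}

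\begin{proof}
Let $\Gamma$ be the absolute Galois group of $k((t))$, let $C=G/P$, and let $w$ be a root of $t$ of order $\Card C$. Then $k((w))$ is the unique extension of $k((t))$ of degree $\Card C$, and it is cyclic. This settles the case $P=1$, and we argue by induction on $\Card P$.

Let $N$ be a minimal nontrivial normal subgroup of $G$ contained in the centre of $P$. It is an $\F_p[C]$-module. By induction there is a continuous surjection $\bar\rho\colon\Gamma\to G/N$. A field of characteristic $p$ has $p$-cohomological dimension at most $1$ \cite[II, 2.2]{Se94}, so $H^2(\Gamma,N)=0$. Hence $\bar\rho$ lifts to $G$, and its lifts are in bijection with the continuous cocycles $\Gamma\to N$. If a lift has image $H\neq G$, then $H\cap N$ is a proper subgroup of $N$ which is normal in $HN=G$, so it is trivial. Such a lift factors through the finite group $\Gamma/\Ker\bar\rho$. Thus only finitely many lifts fail to be surjective, and it is enough to show that $H^1(\Gamma,N)$ is infinite.

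As $\Card C$ is prime to $p$, restriction and Artin--Schreier theory give
\[
H^1(\Gamma,N)=\big(N\otimes_{\F_p}H^1(k((w)),\F_p)\big)^C=\bigoplus_{j>0,\ p\nmid j}\big(N\otimes_{\F_p}kw^{-j}\big)^C .
\]
Every character $C\to k^\times$ occurs on one of the lines $kw^{-j}$, and $N\otimes k$ is a nonzero sum of characters. So one of the summands is a nonzero $k$-vector space, and is infinite.
\end{proof}

\subsection{Passage to characteristic zero}

Let $K$ be a strictly local field with uniformizer $\pi$, and put $e=e_K$. The artinian $\F_p$-algebra $\OO_K/p$ contains a copy of its residue field $k$. Sending $t$ to $\pi$ therefore gives an isomorphism
\begin{equation}\label{eq:close}
k[[t]]/(t^{e})\simeq\OO_K/(\pi^{e}).
\end{equation}

\begin{lem}\label{lem:hensel}
Let $X$ be a smooth $\Zp$-scheme, let $x\in X(k((t)))$, and let $a_1,\dots,a_m$ be regular functions on $X$ with $a_i(x)\in k[[t]]$. There is an integer $e_0\geq2$ such that, whenever $e_K\geq e_0$, there is a point $x'\in X(K)$ with the following property: each $a_i(x')$ lies in $\OO_K$, and its class modulo $\pi^2$ corresponds under \eqref{eq:close} to the class of $a_i(x)$ modulo $t^2$.
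\end{lem}

\begin{proof}
After shrinking $X$ around $x$, we can write
\[
X=\Spec\Zp[Z_1,\dots,Z_n]/(f_1,\dots,f_r)
\]
with a Jacobian matrix of rank $r$ at $x$. By adding one variable and one equation for each $a_i$, we may assume that the $a_i$ are among the coordinates. Choose $c\geq0$ such that $\xi=t^cx$ lies in $k[[t]]^n$. Then choose $b$ such that the
\[
\psi_j(T,Z)=T^bf_j(T^{-c}Z),\qquad 1\leq j\leq r,
\]
lie in $\Zp[T,Z]$. We have $\psi(t,\xi)=0$, and some $r\times r$ minor of $\partial\psi/\partial Z$ is nonzero at $(t,\xi)$. Let $\delta$ be its valuation, and put $e_0=2\delta+c+2$. None of these choices involves $K$.

Suppose that $e=e_K\geq e_0$, and let $\xi_1\in\OO_K^n$ correspond to $\xi$ under \eqref{eq:close}. Then $\psi(\pi,\xi_1)\equiv0 \pmod{\pi^e}$, and the chosen $r\times r$ submatrix $J$ of $\partial\psi/\partial Z$ at $(\pi,\xi_1)$ has determinant of valuation $\delta$. In particular $\pi^\delta J^{-1}$ is integral. Let $z$ be a vector of $r$ unknowns, placed in the coordinates corresponding to $J$. By Taylor's formula,
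\[
\pi^{\delta-e}J^{-1}\psi(\pi,\xi_1+\pi^{e-\delta}z)=z_0+z+\pi^{e-2\delta}Q(z),
\]
where $z_0\in\OO_K^r$ and $Q\in\OO_K[z]^r$. Modulo $\pi$ the right-hand side is $z_0+z$, so it has a zero in $\OO_K^r$ because $\OO_K$ is henselian. We obtain $\xi_2\equiv\xi_1\pmod{\pi^{c+2}}$ with $\psi(\pi,\xi_2)=0$. Thus $x'=\pi^{-c}\xi_2$ is a point of $X(K)$.

Finally, let $\alpha_i\in\OO_K$ correspond to $a_i(x)$ under \eqref{eq:close}. The coordinate $\pi^ca_i(x')$ of $\xi_2$ is congruent to $\pi^c\alpha_i$ modulo $\pi^{c+2}$, so $a_i(x')\in\alpha_i+\pi^2\OO_K$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:lift}]
As $\mM$ is separated, the intersection of the translates of an affine neighbourhood of $y_0$ is affine. So we may assume that $\mM=\Spec R$, and view $y_0$ as a $G$-invariant homomorphism $R\to k$. Let $h_1,\dots,h_m$ generate the $\Zp$-algebra $R$, and let $n=\Card G$. Introduce variables $(u_\sigma)_{\sigma\in G}$, put
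\[
S=R[(u_\sigma)_{\sigma\in G}][1/\Delta],\qquad\Delta=\prod_{\sigma\neq\tau}(u_\sigma-u_\tau),
\]
and extend the action of $G$ from $R$ to $S$ by $\sigma(u_\tau)=u_{\sigma\tau}$. Since $\Delta$ is invertible, $G$ acts freely on the geometric points of $\Spec S$. Hence $\Spec S$ is a finite \'etale $G$-torsor over the finite type $\Zp$-scheme $X=\Spec S^G$ \cite[V, \S\S1--2]{SGA1}. As $\Spec S$ is smooth over $\Zp$, so is $X$. Each $h\in S$ is a root of the monic polynomial
\[
\chi_h=\prod_{\sigma\in G}(T-\sigma h)\in S^G[T].
\]

By Lemma~\ref{lem:charp}, there is a Galois extension $k((s))/k((t))$ with group $G$. It is totally ramified, since $k$ is algebraically closed. Define a homomorphism $S\to k((s))$ by $y_0$ on $R$ and by $u_\sigma\mapsto\sigma(s)$. It is $G$-equivariant, so it restricts to a point $x\colon S^G\to k((t))$ of $X$. At this point:
\begin{itemize}
\item $x(\chi_{u_1})$ is the minimal polynomial of the uniformizer $s$, so it is Eisenstein of degree $n$;
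\item $x(\chi_{h_i})=(T-y_0(h_i))^n\in k[T]$ for each $i$.
\end{itemize}
Apply Lemma~\ref{lem:hensel} to the coefficients of $\chi_{u_1},\chi_{h_1},\dots,\chi_{h_m}$. For $e_K$ large enough it gives $x'\colon S^G\to K$ such that $x'(\chi_{u_1})$ is Eisenstein, and such that $x'(\chi_{h_i})$ lies in $\OO_K[T]$ and reduces to $(T-y_0(h_i))^n$.

Let $L=S\otimes_{S^G,x'}K$ be the fibre of the torsor at $x'$. This $K$-algebra has dimension $n$ and contains a root of the irreducible polynomial $x'(\chi_{u_1})$ of degree $n$. It is therefore a field, Galois over $K$ with group $G$. The composite $y\colon R\to S\to L$ is $G$-equivariant, and $y(h_i)$ is a root of $x'(\chi_{h_i})$. So $y(h_i)$ lies in $\OO_L$ and reduces to $y_0(h_i)$. Hence $y(R)\subset\OO_L$, and $y$ reduces to $y_0$.
\end{proof}

\section{Realizing ramification groups as finite monodromy groups}\label{sec:real}

We now prove a local statement, from which Theorem~\ref{theo:main} follows at once.

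\begin{theo}\label{theo:local}
Let $T_0$ be a torus and $(B_0,\lambda_0)$ a polarized abelian variety over $k$. Let $G\subset\Aut T_0\times\Aut(B_0,\lambda_0)$ be a ramification group. Over every strictly local field $K$ with $e_K$ large enough, there is an abelian variety $A$ with $\Phi_A\simeq G$ whose semi-stable reduction is isogenous to $T_0\times B_0$. If $T_0$ is trivial, $A$ can be chosen with a polarization whose degree is the prime-to-$p$ part of $\deg\lambda_0$.
\end{theo}

\subsection{Polarizations of degree prime to $p$}

Let $\mL$ be an ample line bundle on an abelian variety $B_0$ over $k$, and let $N$ be the kernel of the associated polarization. We recall three facts from \cite[\S23]{Mu74}. The commutator pairing $e^{\mL}\colon N\times N\to\Gm$ identifies $N$ with its Cartier dual. If a subgroup scheme $H\subset N$ is isotropic for this pairing, then $\mL$ descends to $B_0/H$. Every subgroup scheme of $N$ of prime order is isotropic. Mumford deduces from these facts that $B_0$ is isogenous to a principally polarized variety. The next lemma is an equivariant version of his argument at $p$.

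\begin{lem}\label{lem:isog}
Let $G$ be a ramification group acting on a polarized abelian variety $(B_0,\lambda_0)$ over $k$. Then $B_0$ is $G$-equivariantly isogenous to an abelian variety with a $G$-invariant polarization whose degree is the prime-to-$p$ part of $\deg\lambda_0$.
\end{lem}

\begin{proof}
Let $\mL$ define $\lambda_0$, and suppose that $p$ divides the order $\deg\lambda_0$ of $N$. Since $N$ is self-dual, its identity component $N^0$ is nontrivial. We look for a nontrivial $G$-stable isotropic subgroup scheme $H\subset N^0$.

If the multiplicative part of $N^0$ is nontrivial, take it for $H$. It is $G$-stable, and it is isotropic because it is connected and its dual is \'etale. Otherwise $N^0$ is unipotent, so it contains $\alpha_p$. Then $\Hom(\alpha_p,N^0)$ is a nonzero finite-dimensional vector space over $\End\alpha_p=k$, on which $G$ acts linearly. The subspace fixed by the $p$-group $P$ is nonzero, and the cyclic group $G/P$ has an eigenvector in it. Take for $H$ the image of this homomorphism. It is $G$-stable, and it is isotropic because it has order $p$.

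Let $q\colon B_0\to B_0/H$ be the quotient map. As $\mL$ descends, $\lambda_0=q^\vee\lambda_1q$ for a polarization $\lambda_1$ of $B_0/H$. This equation determines $\lambda_1$, which is therefore $G$-invariant. We have $\deg\lambda_1=\deg\lambda_0/(\deg q)^2$, where $\deg q>1$ is a power of $p$. We conclude by induction on the degree.
\end{proof}

\subsection{Construction of the abelian variety}

We use the following standard facts on moduli. Fix integers $a\geq0$ and $d\geq1$ with $p\nmid d$, a sufficiently large prime $\ell$, and an $\F_\ell$-vector space $V$ of dimension $2a$. Over $\Zp$-schemes, consider the triples $(B,\lambda,\eta)$, where $B$ is an abelian scheme of relative dimension $a$, $\lambda$ is a polarization of degree $d^2$, and $\eta\colon V\to B[\ell]$ is an isomorphism of group schemes.
\begin{itemize}
\item These triples have no nontrivial automorphisms \cite[\S21, Theorem 5]{Mu74}.
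\item They have a quasi-projective fine moduli scheme $\mM$ over $\Zp$ \cite[Theorem 7.9]{GIT}.
\item Since $p\nmid d$, the scheme $\mM$ is smooth over $\Zp$ \cite[Theorem 2.4.1]{Oo71}.
\end{itemize}
For $a=0$ we simply have $\mM=\Spec\Zp$.

\begin{proof}[Proof of Theorem~\ref{theo:local}]
An equivariant isogeny does not change the kernel of the action of $G$ on $B_0$. By Lemma~\ref{lem:isog}, we may thus assume that $\deg\lambda_0=d^2$ is prime to $p$. Let $\Lambda=\Hom(\Gm,T_0)$, and choose a large prime $\ell$ not dividing $p\Card G$. Put $V=B_0[\ell](k)$. For $\sigma\neq1$ in $G$, the element $\sigma-1$ of $\End B_0\times\End\Lambda$ is nonzero, so it is not divisible by $\ell$ when $\ell$ is large. Hence $G$ acts faithfully on
\[
W=V\oplus\Lambda/\ell\Lambda .
\]

\emph{The abelian part.} Let $\mM$ be the moduli scheme above, with $a=\dim B_0$. The group $G$ acts on it by $(B,\lambda,\eta)\cdot\sigma=(B,\lambda,\eta\circ\sigma)$. The point $y_0=(B_0,\lambda_0,\mathrm{id}_V)$ is fixed, because $\sigma$ is itself an isomorphism from this triple to $(B_0,\lambda_0,\sigma)$. For $e_K$ large enough, Theorem~\ref{theo:lift} gives a Galois extension $L/K$ with group $G$ and an equivariant point $y\in\mM(\OO_L)$ lifting $y_0$.

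Let $(B',\lambda,\eta)$ be the generic fibre of the triple defined by $y$. Then $B'$ has good reduction $B_0$. The equivariance of $y$ means that for each $\sigma\in G$ there is an isomorphism
\[
f_\sigma\colon({}^\sigma\!B',{}^\sigma\!\lambda,{}^\sigma\!\eta)\longrightarrow(B',\lambda,\eta\circ\sigma).
\]
Since triples have no nontrivial automorphisms, $f_{\sigma\tau}=f_\sigma\circ{}^\sigma\!f_\tau$. By Galois descent for projective varieties, $(B',\lambda)$ comes from a polarized abelian variety $B$ over $K$, and $\sigma$ acts on $B(L)=B'(L)$ by $z\mapsto f_\sigma({}^\sigma\!z)$. In particular it sends $\eta(v)$ to $\eta(\sigma v)$ for $v\in V$. So $B[\ell]\simeq V$ as $\Gamma_K$-modules, where $\Gamma_K$ acts on $V$ through $G$.

\smallskip

\emph{The toric part.} The elliptic curve $E\colon Y^2+XY=X^3+p$ over $K$ has $c_4=1$ and discriminant $-p(1+432p)$, so it has multiplicative reduction. The $\ell$-torsion of its N\'eron model is \'etale, so a point of order $\ell$ of $\Gm(k)$ lifts to a point $\varepsilon\in E(K)$ of order $\ell$. Let $D$ be the twist of $E\otimes_\Z\Lambda\simeq E^{\dim T_0}$ by the homomorphism $\Gal(L/K)=G\to\GL(\Lambda)$. Then $D_L\simeq E_L^{\dim T_0}$, and $D[\ell]=E[\ell]\otimes\Lambda$ with the diagonal action of $\Gamma_K$. Thus $D[\ell]$ contains the $\Gamma_K$-submodule $\varepsilon\otimes\Lambda\simeq\Lambda/\ell\Lambda$.

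\smallskip

\emph{The monodromy group.} Put $A=B\times D$. Over $L$ it is semi-stable, with reduction $B_0\times\Gm^{\dim T_0}$, so $K_A\subset L$. Conversely, let $\gamma\in\Gamma_K$ fix $K_A$. It acts unipotently on $V_\ell A$, hence on $A[\ell]$, hence on the submodule $W$. Its image in $G\subset\GL(W)$ therefore has order a power of $\ell$. Since $\ell\nmid\Card G$, this image is trivial. So $K_A=L$ and $\Phi_A=G$.

If $T_0$ is trivial, then $A=B$ has a polarization of degree $d^2$.
\end{proof}

\begin{rem}
The field $K$ is arbitrary once $e_K$ is large, and it may be tamely ramified over $\Q_p^{\mathrm{nr}}$. The extension $L/K$, on the other hand, is produced by the proof, whereas the deformation argument of \cite{Ph24} starts from a given extension. Theorem~\ref{theo:main} prescribes neither field.
\end{rem}

\subsection{Number fields}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
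By Proposition~\ref{prop:direct}, it remains to show that $(ii)$ implies $(i)$. The first condition of $(ii)$ shows that $G$ is a ramification group. After extending scalars to $k$, the second condition and \eqref{eq:inj} give an embedding
\[
G\subset\Aut T_0\times\Aut(B_0,\lambda_{B_0}),\qquad\dim T_0+\dim B_0=g.
\]
Let $e$ be a large integer, $F_0=\Q(p^{1/e})$, and $\bar v$ a place of $\overline{\Q}$ above $p$. Let $K\subset\overline{\Q}$ be the fixed field of the inertia group of $\bar v$ over $F_0$. It is strictly local with $e_K=e$. Theorem~\ref{theo:local} gives an abelian variety $A$ of dimension $g$ over $K$ with $\Phi_A\simeq G$.

Since $K$ is algebraic over $\Q$, the variety $A$ has a model over a number field $F$ with $F_0\subset F\subset K$. The inertia group of $\bar v$ over $F$ is still $\Gamma_K$. The finite monodromy group of this model at the restriction of $\bar v$ to $F$ is therefore $G$.
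\end{proof}

\section{Application to the semi-stability degree}\label{sec:degree}
\addtocounter{subsection}{1}

\subsubsection{} As in \cite{Ph24}, we rely here on three earlier results, which were not needed for Theorem~\ref{theo:main}. In the first two, $A$ is an abelian variety of dimension $g$ over a number field.
\begin{itemize}
\item[$(a)$] Each $\Card\Phi_{A,v}$ divides $M(2g)$ \cite[Corollary 6.3]{SZ98}.
\item[$(b)$] The integer $d(A)$ is the least common multiple of the $\Card\Phi_{A,v}$ \cite[Theorem 2.4]{Ph22}.
\item[$(c)$] Let $v_1,\dots,v_n$ be distinct finite places of a number field $F$, and let $A_i$ be a principally polarized abelian variety of dimension $g$ over $F_{v_i}$. Then some abelian variety of dimension $g$ over a finite extension of $F$ has all the $\Phi_{A_i,v_i}$ among its finite monodromy groups \cite[Theorem 4.3]{Ph22}.
\end{itemize}

\subsubsection{} The wreath products below are the ones used by Philip, in \cite{Ph21} for odd $p$ and in \cite{Ph24} for $p=2$. Theorem~\ref{theo:local} treats both cases in the same way.

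\begin{proof}[Proof of Theorem~\ref{theo:degree}]
By $(a)$ and $(b)$, $d(A)$ always divides $M(2g)$. For each prime $p$ dividing $M(2g)$, we exhibit a principally polarized abelian variety of dimension $g$ over $\overline{\F}_p$ with a group of automorphisms $G_p$ of order $p^{r(2g,p)}$.

For $p=2$, the supersingular elliptic curve $E_0$ has the quaternion group $Q_8$ among its automorphisms. Take $E_0^g$ with the product polarization, and let $G_2$ be a Sylow $2$-subgroup of $Q_8\wr\mathfrak S_g$. Its order is as required, because $3g+v_2(g!)=r(2g,2)$.

For odd $p$, the Jacobian $J$ of $Y^2=X^p-X$ has dimension $(p-1)/2$, and $X\mapsto X+1$ induces an automorphism of order $p$ which preserves its principal polarization. Put $b=\lfloor2g/(p-1)\rfloor$. Take the product of $J^b$ with $g-b(p-1)/2$ elliptic curves, and let $G_p$ be a Sylow $p$-subgroup of $(\Z/p\Z)\wr\mathfrak S_b$. Here $b+v_p(b!)=r(2g,p)$.

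Let $m$ be the product of these primes, and let $e$ be large. For each $p\mid m$, Theorem~\ref{theo:local} gives a principally polarized abelian variety of dimension $g$ over $\Q_p^{\mathrm{nr}}(m^{1/e})$ with finite monodromy group $G_p$. It is defined, with its polarization, over the unramified extension of $\Q_p(m^{1/e})$ of some degree $f$, which we may take to be the same for all $p\mid m$. These local fields are completions of the single number field $\Q(m^{1/e},\theta)$, where $\theta$ is a root of a monic integral polynomial of degree $f$ which is irreducible modulo each $p\mid m$. By $(c)$, there is an abelian variety $A$ of dimension $g$ over a number field which has every $G_p$ as a finite monodromy group. By $(b)$, $M(2g)$ divides $d(A)$.
\end{proof}

\end{document}
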